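\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[english]{babel}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\newcommand{\HH}{\mathbb{H}}
\newcommand{\OO}{\mathbb{O}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Zeros of polynomials over Cayley--Dickson algebras: signed multiplicities and sharp bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We extend the strong fundamental theorem of algebra of Ghiloni and Perotti from octonionic polynomials with right coefficients to two--sided polynomials over all the real Cayley--Dickson algebras. In degree $n$ and dimension $d$, if the leading coefficient is invertible, the multiplicities of the zeros are signed integers with sum $n$. We prove that their absolute values add up to at most
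\[\textstyle n+(d-1)n(n-1)+\binom{d-1}{2}(n-1)(n-2),\]
and that this bound is attained for every $n$ and $d$. For polynomials with right coefficients, the largest number of connected components of the zero set is $n$ up to the octonions. We show that it has exact order $dn^2$ from the sedenions on.
\end{abstract}

Math.\ Subj.\ Class: 30C15, 30G35, 17A45, 14P05

\section{Introduction}
\label{sec:intro}

Let $A_m$ be the real Cayley--Dickson algebra of dimension $d=2^m$, so that $A_1=\C$, $A_2=\HH$, $A_3=\OO$ and $A_4$ is the algebra of sedenions. A polynomial $\sum_{k=0}^nw^ka_k$ with right coefficients in $A_m$ is called \emph{regular}. Over $\HH$ and $\OO$, regular polynomials of positive degree have zeros by the theorems of Niven \cite{Ni} and Jou \cite{Jou}. After the quaternionic results of \cite{PoSh,GeSt}, Ghiloni and Perotti \cite{GP} proved a strong form of this fact over $\OO$: the zeros fill finitely many points and spheres, whose multiplicities are positive and add up to $n$. Their theory was later extended to other alternative algebras \cite{GP2} and to more general functions \cite{GPS}. All these results require an alternative algebra and coefficients lying on one side of the variable.

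Here we remove both restrictions. We consider the \emph{two--sided} polynomials
\begin{equation}\label{eq:f}
f(w)=a_0+L_1(w)+L_2(w^2)+\cdots+L_n(w^n),
\end{equation}
where the $L_k$ are real linear maps of $A_m$ and $L_n$ is invertible. Multiplicities can now be negative. They still add up to $n$, so the problem is to find how large the sum of their absolute values can be. We solve it exactly for two--sided polynomials, and up to a factor $8$ for regular ones.

The paper is organized as follows. In Section \ref{sec:mult}, we define multiplicities as local topological degrees. The degree argument of Lemma \ref{lem:degree} is classical: see Eilenberg and Niven \cite{EiNi}, and also \cite{Mo2,Wil,Sa}. We check that for regular polynomials over $\HH$ and $\OO$ our multiplicities are those of \cite{GP} (Proposition \ref{pro:GP}), so that the strong fundamental theorem of \cite{GP} is a special case of what follows.

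Section \ref{sec:two} contains the main result (Theorem \ref{thm:main}): the maximum of the sum of the absolute values of the multiplicities is
\begin{equation}\label{eq:B}
B(n,d):=n+(d-1)n(n-1)+\binom{d-1}{2}(n-1)(n-2).
\end{equation}
The zeros of two--sided quaternionic polynomials were classified in \cite{JO,FZ}. The closest counting result that we know is due to Chapman, Levin and Vishkautsan \cite{CLV}, who extended to $A_m$ a method of Xu, Feng and Yao \cite{XFY}. They proved that the zero set of a monic two--sided polynomial of degree $2$ is non--empty and consists of at most $2d=B(2,d)$ points and spheres. A different family of quaternionic equations, in which a power is perturbed by a radial term, is treated in \cite{La}. For $d=2$, the maps \eqref{eq:f} are harmonic polynomials and $B(n,2)=n^2$ is the sharp bound of Wilmshurst \cite{Wi}. Our extremal polynomials develop his example, which is based on two pencils of lines.

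In Section \ref{sec:regular}, we return to regular polynomials. Over $A_m$ they have at most $n/2$ spherical classes of zeros \cite{CGVZ}, but for $m\ge4$ their other zeros are not detected by the normal polynomial \cite{CGVZ,CV}, which is the tool used in \cite{GP}. We prove that the largest number of connected components of the zero set lies between
\[
n+2^{m-4}n(n-1)\qquad\text{and}\qquad(2n-1)\bigl(1+2^{m-2}(n-1)\bigr)
\]
for all $m\ge4$ and $n\ge1$ (Theorems \ref{thm:upper} and \ref{thm:lower}). The algebraic tools come from the work of Moreno \cite{Mo} and of Biss, Christensen, Dugger and Isaksen \cite{BCDI,BCDI2} on zero divisors. We include proofs of the facts that we take from it.

Section \ref{sec:app} gives some consequences. In particular, the multiplicities of all monic regular polynomials of degree $n$ over $A_m$ are non--negative if and only if $m\le3$ or $n\le2$, whereas the factorization into linear polynomials of \cite{GP} holds for monic polynomials in every dimension.

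\section{Powers and multiplicity of zeros}
\label{sec:mult}

Set $A_0=\R$ and $A_{m+1}=A_m\times A_m$, with
\[
(x_1,x_2)(y_1,y_2)=(x_1y_1-\bar y_2x_2,\;y_2x_1+x_2\bar y_1),\qquad\overline{(x_1,x_2)}=(\bar x_1,-x_2).
\]
From now on $A=A_m$, $m\ge1$ and $d=2^m$. The following properties are standard (cf.\ \cite{Sch,Mo}). The Euclidean product satisfies $x\bar x=|x|^2$ and
\[
\ip{xb}{y}=\ip{x}{y\bar b},\qquad\ip{bx}{y}=\ip{x}{\bar by}.
\]
Orthogonal imaginary elements anticommute. The maps $R_b(x):=xb$ and $\Lambda_b(x):=bx$ are each the sum of the scalar $\re b$ and a skew--symmetric map. Hence they are normal, and they are invertible when $\re b\ne0$.

Write $w=\alpha+v$, with $\alpha$ real and $v$ imaginary, and put $s:=|v|^2$. Since $v^2=-s$, we have
\begin{equation}\label{eq:powers}
w^k=P_k(\alpha,s)+Q_k(\alpha,s)\,v,
\end{equation}
where the real polynomials $P_k,Q_k$ are defined by $(\alpha+i\beta)^k=P_k(\alpha,\beta^2)+i\beta Q_k(\alpha,\beta^2)$. If $\alpha$ has \emph{weight} $1$ and $s$ has weight $2$, then $P_k$ and $Q_k$ are homogeneous of weights $k$ and $k-1$. With $\kappa_k:=\cot(k\pi/n)$, comparison of roots and leading coefficients gives
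\begin{equation}\label{eq:Q}
Q_n(\alpha,\beta^2)=n\prod_{k=1}^{n-1}(\alpha-\kappa_k\beta).
\end{equation}

A polynomial \eqref{eq:f} of degree $n\ge1$ is \emph{nondegenerate} if $L_n$ is invertible, and \emph{monic} if $L_n$ is the identity. It is regular when $L_k=R_{a_k}$ for all $k$; in this case nondegeneracy means that $a_n$ is neither zero nor a zero divisor. For $m\ge2$ the algebra $A$ is central simple \cite{Sch}, so each linear map of $A$ is a sum of compositions of left and right multiplications. This explains the name ``two--sided''. Over $\HH$, the maps \eqref{eq:f} are just the finite sums of monomials $aw^kb$.

If $f$ is nondegenerate, then $|L_n(w^n)|\ge c|w|^n$ for some $c>0$. The zero set $V(f)$ is therefore a compact real algebraic set, and it has finitely many connected components.

\begin{definition}
Let $f$ be nondegenerate, let $Z$ be a component of $V(f)$ and let $\Omega_Z$ be a bounded open neighbourhood of $Z$ whose closure contains no other zeros. The \emph{multiplicity} of $Z$ is
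\[
\mu_f(Z):=\operatorname{sgn}(\det L_n)\,\deg(f,\Omega_Z,0),
\]
where $\deg$ is the Brouwer degree. We put $\tau(f):=\sum_Z|\mu_f(Z)|$. A zero is \emph{simple} if the differential of $f$ is invertible there.
\end{definition}

A simple zero is a component of multiplicity $\pm1$. By the implicit function theorem, it persists under small changes of the coefficients.

\begin{lemma}\label{lem:degree}
Let $f$ be nondegenerate of degree $n$. The following statements hold.
\begin{itemize}
\item[$(1)$] $\sum_Z\mu_f(Z)=n$. In particular, $V(f)\neq\emptyset$, $\tau(f)\ge n$ and $\tau(f)\equiv n\pmod 2$.
\item[$(2)$] For almost every $y\in A$, all the zeros of $f-y$ are simple. If moreover $y$ is small, then $\tau(f)\le\#V(f-y)$.
\end{itemize}
\end{lemma}
\begin{proof}
(1) On a large sphere, $f$ is homotopic to $L_n(w^n)$ through maps without zeros. So it suffices to see that $w^n$ has degree $n$. Let $I$ be an imaginary unit. By \eqref{eq:powers}, the solutions of $w^n=I$ lie in $\R+\R I$ and satisfy $Q_n\ne0$. There are $n$ of them, and at each one the Jacobian is $n^2|w|^{2n-2}Q_n^{d-2}>0$.

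(2) The first claim is Sard's theorem. Choose the sets $\Omega_Z$ pairwise disjoint. For small $y$, the multiplicities of the zeros of $f-y$ in $\Omega_Z$ add up to $\mu_f(Z)$, so there are at least $|\mu_f(Z)|$ such zeros.
\end{proof}

Let $f=\sum_kw^ka_k$ be regular. By \eqref{eq:powers},
\begin{equation}\label{eq:ab}
f(\alpha+v)=a+vb,\qquad a:=\sum_kP_k(\alpha,s)a_k,\quad b:=\sum_kQ_k(\alpha,s)a_k.
\end{equation}
Its \emph{normal polynomial} $N(f)(z):=\sum_{j,k}z^{j+k}\ip{a_j}{a_k}$ has real coefficients and degree $2n$. For $s=\beta^2$, it satisfies
\begin{equation}\label{eq:N}
N(f)(\alpha+i\beta)=|a|^2-s|b|^2+2i\beta\ip{a}{b}.
\end{equation}
We shall often use the identity
\begin{equation}\label{eq:re}
\ip{xb}{b}=|b|^2\re x\qquad(x,b\in A).
\end{equation}
The \emph{class} of $w=\alpha+v$ is the set of elements with the same $\alpha$ and $s$. Its characteristic polynomial is $\Delta_w(z):=(z-\alpha)^2+s$. In \cite{GP}, the multiplicity of an octonionic zero $w$ is the exponent of the highest power of $\Delta_w$ dividing $N(f)$.

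\begin{proposition}\label{pro:GP}
Let $f$ be a regular polynomial of degree $n\ge1$ over $\HH$ or $\OO$. The components of $V(f)$ are its non--empty intersections with the classes. Their multiplicities are positive and coincide with those of \cite{GP}. In particular, $\tau(f)=n$.
\end{proposition}
\begin{proof}
By \eqref{eq:ab}, a class containing zeros contains exactly one or consists of zeros. If $a+vb=0$, then $\ip ab=0$ and $|a|^2=s|b|^2$, since the norm is multiplicative. By \eqref{eq:N}, the characteristic polynomial of the class divides $N(f)$; if $s=0$, we use here that $N(f)\ge0$ on $\R$. Thus at most $n$ classes meet $V(f)$, and the first claim follows.

Suppose that all the zeros of $f-y$ are simple. They lie in distinct classes, so there are at most $n$ of them. By Lemma \ref{lem:degree}(1), there are exactly $n$, each of multiplicity $+1$. Hence $N(f-y)$ is $|a_n|^2$ times the product of their characteristic polynomials. As $y\to0$, exactly $\mu_f(Z)$ of these zeros approach $Z$. Therefore $N(f)=|a_n|^2\prod_Z\Delta_Z^{\mu_f(Z)}$, where $\Delta_Z$ is the characteristic polynomial of the class of $Z$. The $\Delta_Z$ are pairwise coprime and each divides $N(f)$. This proves the remaining claims.
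\end{proof}

\section{Zeros of two--sided polynomials: the sharp bound}
\label{sec:two}

We shall construct one polynomial with $B(n,d)$ real zeros and then show that it also determines the generic number of complex zeros.

Fix $n\ge2$ and an orthonormal basis $1,e_1,\ldots,e_{d-1}$ of $A$. Write $v=\sum_jv_je_j$ and $f=f_0+\sum_jf_je_j$. Formula \eqref{eq:powers}, with $s=\sum_jv_j^2$, extends $f$ to a polynomial map $\C^d\to\C^d$. Let $\mathcal P$ be the complex affine space of monic polynomials \eqref{eq:f} in which $a_0,L_1,\ldots,L_{n-1}$ may have complex entries.

Given distinct real numbers $c_0,\ldots,c_{d-1}$, put $p_j(\alpha,s):=Q_n(\alpha-c_j,s)$. By \eqref{eq:Q}, the curve $p_j(\alpha,\beta^2)=0$ is the pencil formed by the lines
\[
\ell_{j,k}:\ \alpha=c_j+\kappa_k\beta\qquad(k=1,\ldots,n-1).
\]
For $i\ne j$, the lines $\ell_{i,k}$ and $\ell_{j,l}$ are disjoint if $k=l$. Otherwise they meet transversally at a real point with $\beta\ne0$. Three lines from three different pencils are concurrent only if the $c_j$ satisfy one of finitely many non--trivial linear relations. We choose the $c_j$ so as to avoid these relations. Then:
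\begin{itemize}
\item[(a)] for $i\neq j$, the system $p_i=p_j=0$ has exactly $\binom{n-1}2$ solutions $(\alpha,s)\in\C^2$, all real, transversal and with $s>0$;
\item[(b)] no three of $p_0,\ldots,p_{d-1}$ have a common zero in $\C^2$.
\end{itemize}
Let $h$ be a monic real polynomial with $n$ distinct real roots, all different from the $c_j$, and let $H(\alpha,s):=\re h(w)$. For $\eps>0$, define $F$ by
\[
F_0:=H+\eps^{-1}\sum_{j=1}^{d-1}(p_0-p_j)v_j,\qquad F_j:=p_jv_j\quad(1\le j\le d-1).
\]
Since $p_lv_j$ is the $j$--th coordinate of $(w-c_l)^n$, the map $F$ is a monic two--sided polynomial of degree $n$ with real entries.

\begin{lemma}\label{lem:example}
If $\eps$ is small, $F$ has exactly $B(n,d)$ zeros in $\C^d$. All of them are real and simple.
\end{lemma}
\begin{proof}
A linear change of coordinates in the target turns $F=0$ into
\begin{equation}\label{eq:system}
\eps H+p_0\sum_{j=1}^{d-1}v_j=0,\qquad p_jv_j=0\quad(1\le j\le d-1).
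\end{equation}
For a solution, let $S:=\{j\mid v_j\ne0\}$. By (b), $S$ has at most two elements. In each case below we shall find that $p_l\ne0$ for all $l\ge1$ outside $S$. A vector $(\dot\alpha,\dot v)$ in the kernel of the differential then has $\dot v_l=0$ for these $l$. So simplicity can be checked in the variables $\alpha$ and $v_j$, $j\in S$.

\emph{Case $S=\emptyset$.} Here $s=0$ and $h(\alpha)=0$. We get $n$ real simple solutions, at which $p_l=n(\alpha-c_l)^{n-1}\ne0$.

\emph{Case $S=\{j\}$.} Put $\beta:=v_j\ne0$. The point $(\alpha,\beta)$ lies on exactly one line $\ell_{j,k}$, which we parametrize by $\beta$. The remaining equation is $\eps H+\beta p_0=0$. On this line, $H$ has degree exactly $n$, because $\re(\kappa_k+i)^n\ne0$, while
\[
\beta p_0=n\beta\prod_{l=1}^{n-1}\bigl(c_j-c_0+(\kappa_k-\kappa_l)\beta\bigr)
\]
has degree $n-1$ and $n-1$ distinct real roots. For small $\eps$, the equation has a simple real root near each of these. Its last root is then real too, and it tends to infinity as $\eps\to0$. No root is $0$, since $h(c_j)\ne0$. For $l\ne0,j$, the restriction of $p_l$ to the line does not vanish at the roots of $\beta p_0$, by (b) and because $c_l\ne c_j$. Hence it does not vanish at our $n$ roots when $\eps$ is small. Finally, $\beta p_j$ vanishes to first order along $\ell_{j,k}$ at these points, so the solutions are simple. This case gives $(d-1)(n-1)n$ zeros.

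\emph{Case $S=\{i,j\}$.} Now $(\alpha,s)$ is one of the points in (a), and $p_l\ne0$ for all $l\ne i,j$, including $l=0$. It remains to solve
\[
v_i+v_j=-\eps H/p_0,\qquad v_i^2+v_j^2=s.
\]
For small $\eps$, there are two solutions, both real and close to $\pm\sqrt{s/2}\,(1,-1)$. A vector in the kernel of the differential satisfies $\dot p_i=\dot p_j=0$, whence $\dot\alpha=\dot s=0$ by (a). Then $\dot v_i+\dot v_j=0=v_i\dot v_i+v_j\dot v_j$, and $\dot v=0$ because $v_i\ne v_j$. This case gives $\binom{d-1}2\cdot2\binom{n-1}2$ simple zeros.

The three numbers add up to \eqref{eq:B}.
\end{proof}

We fix such an $\eps$. The next lemma says that no zeros arrive from infinity when $F$ is perturbed.

\begin{lemma}\label{lem:proper}
All the polynomials in a neighbourhood of $F$ in $\mathcal P$ have at most $B(n,d)$ zeros in $\C^d$.
\end{lemma}
\begin{proof}
Suppose that $f^{(\nu)}\to F$ and that each $f^{(\nu)}$ has more than $B(n,d)$ zeros. For large $\nu$, exactly one of them lies in a fixed small neighbourhood of each zero of $F$. Hence there are zeros $(\alpha,v)$ of $f^{(\nu)}$ tending to infinity. We omit their index $\nu$ and pass to subsequences freely. Let $\|v\|$ be the Hermitian norm and let $\rho:=\max\{1,|\alpha|,|s|^{1/2}\}$.

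Assume first that $\rho$ is bounded. Then $(\alpha,s)$ converges, $\|v\|\to\infty$ and $v/\|v\|\to u$, where $u\ne0$ and $\sum_ju_j^2=0$. Dividing the equations by $\|v\|$, we get in the limit $p_ju_j=0$ for all $j\geq1$ and $p_0\sum_ju_j=0$. At least two coordinates $u_i,u_j$ are non--zero. By (b), the other coordinates vanish and $p_0\ne0$. Thus $u_i=-u_j$ and $\sum_lu_l^2=2u_i^2\ne0$, a contradiction.

Assume now that $\rho\to\infty$, and let $(\alpha/\rho,s/\rho^2)\to(\alpha_*,s_*)\ne(0,0)$. The first coordinate of the equation $f^{(\nu)}=0$ and the other $d-1$ coordinates give, respectively,
\begin{align}
P_n&=O(\rho^{n-1})+O(\rho^{n-2}\|v\|),\label{eq:E0}\\
Q_nv+Q_{n-1}E_\nu v&=O(\rho^{n-1})+O(\rho^{n-3}\|v\|).\label{eq:E1}
\end{align}
Here $E_\nu$ is the block of the coefficient $L_{n-1}$ of $f^{(\nu)}$ corresponding to $e_1,\ldots,e_{d-1}$. It converges to $E:=\operatorname{diag}(-nc_1,\ldots,-nc_{d-1})$.

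If $Q_n(\alpha_*,s_*)\ne0$, then $v$ is bounded by \eqref{eq:E1}. So $s_*=0$ and $P_n(\alpha_*,s_*)=\alpha_*^n\ne0$, against \eqref{eq:E0}.

If $Q_n(\alpha_*,s_*)=0$, then $s_*=\beta_*^2\neq0$, and the two distinct numbers $\alpha_*\pm i\beta_*$ have the same $n$--th power. This power is non--zero, and their $(n-1)$--th powers differ. That is, $P_n$ and $Q_{n-1}$ do not vanish at $(\alpha_*,s_*)$. By \eqref{eq:E0}, $\|v\|\ge c\rho^2$ for some $c>0$. Therefore $u:=\lim v/\|v\|$ satisfies $\sum_ju_j^2=0$. Dividing \eqref{eq:E1} by $Q_{n-1}\|v\|$, we find
\[
\Bigl(\frac{Q_n}{Q_{n-1}}+E_\nu\Bigr)\frac v{\|v\|}\longrightarrow0.
\]
Hence $Q_n/Q_{n-1}$ is bounded and $u$ is an eigenvector of $E$. As the $c_j$ are distinct, $u$ has exactly one non--zero coordinate. This contradicts $\sum_ju_j^2=0$.
\end{proof}

\begin{theorem}[Strong fundamental theorem of algebra]\label{thm:main}
Let $f$ be a nondegenerate two--sided polynomial of degree $n\ge1$ over $A_m$, where $m\ge1$ and $d=2^m$. As $Z$ runs over the connected components of $V(f)$,
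\[
\sum_Z\mu_f(Z)=n\qquad\text{and}\qquad\sum_Z|\mu_f(Z)|\le B(n,d).
\]
For all $n$ and $m$, there is a monic two--sided polynomial of degree $n$ whose zero set consists of exactly $B(n,d)$ simple zeros.
\end{theorem}
\begin{proof}
The case $n=1$ is trivial, so let $n\ge2$. The equality is Lemma \ref{lem:degree}(1) and the last claim is Lemma \ref{lem:example}.

Let $\mathcal U\subset\mathcal P$ be the set of polynomials with more than $B(n,d)$ simple zeros in $\C^d$. It is open in the Euclidean topology. It is also constructible by Chevalley's theorem, being the projection of the constructible set of tuples formed by a polynomial and $B(n,d)+1$ distinct simple zeros of it. If $\mathcal U$ were non--empty, it would contain a non--empty Zariski open subset of $\mathcal P$, and so it would be dense. This is excluded by Lemma \ref{lem:proper}. Hence $\mathcal U=\emptyset$.

Applying this to $L_n^{-1}\circ(f-y)$, we see that $f-y$ has at most $B(n,d)$ simple zeros for every $y$. Lemma \ref{lem:degree}(2) concludes the proof.
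\end{proof}

\begin{remark}\label{rem:degenerate}
Simple zeros survive a small change of $L_n$. So the bound $B(n,d)$ on their number holds for degenerate polynomials as well.
\end{remark}

\section{Zeros of regular polynomials: the effect of zero divisors}
\label{sec:regular}

In this section $m\ge2$. Let $e:=(0,1)\in A_m$ and $\tilde x:=xe$. If $x=(x_1,x_2)$, then $\tilde x=(-x_2,x_1)$. An element $y=(y_1,y_2)$ is \emph{doubly pure} if $y_1$ and $y_2$ are imaginary. In this case $xy=(x_1y_1+y_2x_2,\,y_2x_1-x_2y_1)$, and replacing $x$ by $\tilde x$ gives
\begin{equation}\label{eq:tilde}
\tilde x\,y=-\widetilde{xy}\qquad(x\in A,\ y\text{ doubly pure}).
\end{equation}

Put $M_b:=R_b^{\top}R_b$. The first part of the next lemma is known \cite{BCDI2}. The use of Newton's identities appears in \cite{Ko} for $m=5$.

\begin{lemma}\label{lem:chi}
The eigenvalues of $M_b$ can be listed as $\lambda_1,\ldots,\lambda_{d/4}\geq0$, each repeated four times. Let $\chi_b(\delta):=\prod_{j}(\delta+\lambda_j)$. Then $\chi_b(\delta)$ and the entries of $\chi_b(\delta)(M_b+\delta)^{-1}$ are polynomials in $b$ and $\delta$, of degree at most $d/2$ and $d/2-2$ in $b$, respectively.
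\end{lemma}
\begin{proof}
Write $b=b_0+b_1e+y$, with $b_0,b_1$ real and $y$ doubly pure. By \eqref{eq:tilde}, $R_y$ anticommutes with the complex structure $R_e$. Hence $M_b=b_0^2+b_1^2-R_y^2$. On an eigenspace of $-R_y^2$ with eigenvalue $t^2>0$, the maps $R_e$ and $R_y/t$ are anticommuting complex structures, so its dimension is a multiple of $4$. Since $4$ divides $d$, the same is true of $\ker R_y$.

Now $\sum_j\lambda_j^k=\frac14\operatorname{tr}M_b^k$. By Newton's identities, the $k$--th elementary symmetric function of the $\lambda_j$ is a form of degree $2k$ in $b$. Finally, $\chi_b(-M_b)=0$, so $\chi_b(\delta)(M_b+\delta)^{-1}$ is the value at $t=M_b$ of the polynomial $(\chi_b(\delta)-\chi_b(-t))/(\delta+t)$.
\end{proof}

The following bound counts all the components, including those of multiplicity zero.

\begin{theorem}\label{thm:upper}
Let $f$ be a nondegenerate regular polynomial of degree $n\ge1$ over $A_m$, $m\ge2$. Both $\tau(f)$ and the number of connected components of $V(f)$ are at most
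\[
(2n-1)\bigl(1+2^{m-2}(n-1)\bigr).
\]
\end{theorem}
\begin{proof}
By Lemma \ref{lem:degree}(2), it is enough to count components. We use the notation \eqref{eq:ab}. Let $\Sigma$ be the image of $V(f)$ under the map $w\mapsto(\alpha,s)$. A fibre of $V(f)\to\Sigma$ is the intersection of a sphere with an affine space parallel to $\ker R_b\cap\im A$. If $b\ne0$, then $\ker R_b\subset\im A$ by \eqref{eq:re}, and its dimension is a multiple of $4$. If $b=0$, the dimension is $d-1\geq3$. The affine space is thus never a line, and the fibres are connected. By compactness, $V(f)$ and $\Sigma$ have the same number of components.

By \eqref{eq:re}, $\Sigma$ lies on the real curve $\Gamma$ defined by $G:=\ip ab=0$. The polynomial $G$ has weight at most $2n-1$. It is not divisible by $s$, because $2G(\alpha,0)$ is the derivative of $|f(\alpha)|^2$. For $\delta>0$, define
\[
\psi_\delta:=\ip{a}{(M_b+\delta)^{-1}a},\qquad\chi_b(\delta)(\psi_\delta-s)=:\sum_{k=0}^{d/4}\Theta_k(\alpha,s)\,\delta^k.
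\]
By Lemma \ref{lem:chi}, the $\Theta_k$ are polynomials of weight at most $W:=2+(n-1)d/2$, and $\Theta_{d/4}=-s$. Since $R_b$ is normal, any solution $x\in A$ of $xb=-a$ satisfies
\begin{equation}\label{eq:psi}
\psi_\delta=\ip{x}{M_b(M_b+\delta)^{-1}x}\le|x|^2,\qquad\Theta_0=\chi_b(0)\,(|x|^2-s).
\end{equation}

For each real irreducible factor $g$ of $G$, let $k(g)$ be the least $k$ such that $g$ does not divide $\Theta_k$. We call a point \emph{special} if $g$ and $\Theta_{k(g)}$ both vanish there, for some $g$. Two coprime polynomials of weights $W_1,W_2$ have at most $W_1W_2/2$ common zeros: substitute $s=\beta^2+t$, with $t$ a generic constant, and apply B\'ezout's theorem. So there are at most $(2n-1)W/2$ special points. This is the stated bound, and it remains to prove that every component of $\Sigma$ contains a special point.

Let $p\in\Sigma$ be non--special. Then $s>0$ at $p$, since otherwise $a=0$ and all the $\Theta_k$ vanish there. We claim that $\Sigma$ is a neighbourhood of $p$ in $\Gamma$. Let $g$ be an irreducible factor of $G$ with $g(p)=0$. By \eqref{eq:psi}, $k(g)\ge1$ and $\Theta_{k(g)}(p)<0$. Let $p'$ be a real zero of $g$ near $p$. At $p'$ we have $\Theta_0=0$, and $\psi_\delta<s$ for all small $\delta$. The latter condition forces $a$ to be orthogonal to $\ker M_b$, that is, $a\in R_b(A)$. The solution $x$ of $xb=-a$ of least norm has $|x|^2=\lim_{\delta\to0}\psi_\delta\le s$. If $\chi_b(0)\ne0$, then $|x|^2=s$ by \eqref{eq:psi}. If $\chi_b(0)=0$, we obtain $|x|^2=s$ by adding to $x$ an element of $\ker R_b$. When $b\neq0$, this $x$ is imaginary, by \eqref{eq:re} and $G(p')=0$. When $b=0$, we have $a=0$ and we can choose $x$ imaginary. In all cases $p'\in\Sigma$, which proves the claim.

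A component of $\Sigma$ without special points would thus be a compact open subset of $\Gamma\cap\{s>0\}$. By \eqref{eq:N}, the map $(\alpha,s)\mapsto\alpha+i\sqrt s$ identifies $\Gamma\cap\{s>0\}$ with the set of points of the upper half--plane at which $N(f)$ is real. Since $N(f)$ is an open map of $\C$, it would send our component onto a non--empty compact open subset of $\R$. This is impossible.
\end{proof}

To show that the order $2^mn^2$ is reached, we need a zero divisor whose annihilator contains many independent planes. Formula \eqref{eq:sigma} below is \cite[Proposition 4.1]{BCDI}, in a different normalization.

\begin{lemma}\label{lem:planes}
Let $m\ge4$ and $r:=2^{m-4}$. There are a non--zero imaginary $U\in A$, imaginary elements $Y_1,\ldots,Y_r\in R_U(A)$ and orthonormal vectors $C_1,C_1',\ldots,C_r,C_r'\in\ker R_U$ such that
\[
C_\omega Y_{\omega'}=\delta_{\omega\omega'}\,C'_\omega,\qquad C'_\omega Y_{\omega'}=-\delta_{\omega\omega'}\,C_\omega\qquad\text{for all }\omega,\omega'.
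\]
\end{lemma}
\begin{proof}
For $l\ge3$, define $\sigma_\pm:A_l\to A_{l+1}$ by $\sigma_\pm(x):=\frac12(x,\pm\tilde x)$. For signs $\epsilon,\epsilon'$, we have $\ip{\sigma_\epsilon(x)}{\sigma_{\epsilon'}(y)}=\frac12\delta_{\epsilon\epsilon'}\ip xy$. Call $(x,y)$ a \emph{good pair} if $x,y$ are doubly pure and $y$ is orthogonal to $x$ and to $\tilde x$. In this case $(\sigma_\epsilon(x),\sigma_{\epsilon'}(y))$ is again a good pair, because
\[
\ip{\widetilde{\sigma_\epsilon(x)}}{\sigma_{\epsilon'}(y)}=-\tfrac14(\epsilon+\epsilon')\ip{\tilde x}{y}=0.
\]
Moreover, $y$ anticommutes with $x$ and $\tilde x$, so \eqref{eq:tilde} gives $\tilde yx=\widetilde{xy}=-\tilde xy$ and $\tilde y\tilde x=xy$. Therefore
\begin{equation}\label{eq:sigma}
\sigma_\epsilon(x)\,\sigma_{\epsilon'}(y)=\tfrac14\bigl(xy+\epsilon\epsilon'\,\tilde y\tilde x,\ \epsilon'\tilde yx-\epsilon\,\tilde xy\bigr)=\delta_{\epsilon\epsilon'}\,\sigma_\epsilon(xy).
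\end{equation}

Let $i,j$ be the usual units of $\HH\subset A_3$ and let $k:=(0,1)\in A_3$. In $A_4$, put
\[
u:=\sigma_+(i),\quad y:=\sigma_-(i),\quad c:=\sigma_-(j),\quad c':=\sigma_-(ji),\quad t:=(0,-k).
\]
The pairs $(j,i)$ and $(ji,i)$ are good. Hence so are $(c,u)$, $(c',u)$, $(c,y)$ and $(c',y)$, and \eqref{eq:sigma} gives $cu=c'u=0$, $cy=c'$ and $c'y=-c$. The pair $(t,u)$ is good by inspection, and $tu=\frac12(-\tilde\imath k,\,ki)=\frac12(i,-\tilde\imath)=y$.

Let $\sigma_1,\ldots,\sigma_r:A_4\to A_m$ be the compositions of $m-4$ maps $\sigma_\pm$. By induction, $\sigma_\omega(x)\sigma_{\omega'}(x')=\delta_{\omega\omega'}\sigma_\omega(xx')$ for every good pair $(x,x')$. Take $U:=\sum_\omega\sigma_\omega(u)$ and $Y_\omega:=\sigma_\omega(y)=\sigma_\omega(t)U$. The vectors $\sigma_\omega(c)$ and $\sigma_\omega(c')$ are pairwise orthogonal and have the same norm. Normalizing them, we obtain $C_\omega$ and $C'_\omega$.
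\end{proof}

\begin{theorem}\label{thm:lower}
For all $m\ge4$ and $n\ge1$, there is a nondegenerate regular polynomial of degree $n$ over $A_m$ with at least $n+2^{m-4}n(n-1)$ simple zeros.
\end{theorem}
\begin{proof}
Let $K:=\ker R_U$ and let $\Pi$ be the orthogonal projection onto $K$. As $R_U$ is skew, its image is $K^\perp$, and this space contains $1$ and the $Y_\omega$. Let $C:=\sum_\omega C_\omega$. For positive numbers $\gamma_\omega,\eta,\lambda,\eps$ to be chosen, consider the regular polynomials
\[
g(w):=\eta w+\sum_{\omega=1}^r(w-\gamma_\omega)^nY_\omega+\lambda C,\qquad f(w):=w^nU+\eps g(w).
\]
Up to an invertible linear map of the target, $f$ is equal to
\[
\Phi_\eps(w):=\bigl(w^nU+\eps(1-\Pi)g(w),\ \Pi g(w)\bigr)\in K^\perp\times K.
\]
It suffices to find enough simple zeros of $\Phi_0$. Indeed, they persist for small $\eps$. They also persist when a small real number is added to the leading coefficient of $f$, which makes $f$ nondegenerate.

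For $l=1,\ldots,n$, let $\theta:=(2l-1)\pi/(2n)$ and
\[
X_l:=\{\,|v|\cot\theta+v\mid v\in K\setminus\{0\}\,\}.
\]
These manifolds are pairwise disjoint. On $X_l$ we have $P_n=0$, $Q_n\ne0$ and $\partial_\alpha P_n=nP_{n-1}\ne0$. For any $w$, we can write $w^nU=R_U(P_n+Q_nv')$, where $v':=(1-\Pi)v$, and $R_U$ is injective on $K^\perp$. So the first component of $\Phi_0$ vanishes on $X_l$, and the kernel of its differential is the tangent space of $X_l$. We are reduced to finding simple zeros of the restriction of $\Pi g$ to $X_l$.

Put $\beta:=|v|$ and $q_\omega(\beta):=Q_n(\beta\cot\theta-\gamma_\omega,\beta^2)$. On $X_l$,
\[
\Pi g=T(\beta)v+\lambda C,\qquad T(\beta):=\eta+\sum_\omega q_\omega(\beta)\,\Pi R_{Y_\omega}|_K.
\]
The map $T(\beta)$ is the sum of $\eta$ and a skew map, so it is invertible. By Lemma \ref{lem:planes}, it acts on the plane spanned by $C_\omega,C'_\omega$ as the complex number $\eta+iq_\omega(\beta)$. The zeros on $X_l$ are therefore given by $v=\xi(\beta):=-\lambda T(\beta)^{-1}C$, where $\beta>0$ solves $|\xi(\beta)|^2=\beta^2$. This equation reads
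\begin{equation}\label{eq:Psi}
\Psi_\eta(\beta):=\beta^2\Bigl(\sum_\omega\frac1{\eta^2+q_\omega(\beta)^2}\Bigr)^{-1}=\lambda^2.
\end{equation}
A tangent vector in the kernel of the differential satisfies $\dot v=\xi'(\beta)\dot\beta$ and $(|\xi|^2-\beta^2)'\dot\beta=0$. Hence simple roots of \eqref{eq:Psi} give simple zeros.

By \eqref{eq:Q}, the positive roots of $q_\omega$ are the numbers $\gamma_\omega/(\cot\theta-\kappa_k)$ with $l\le k\le n-1$. Choose the $\gamma_\omega$ so that, for each $l$, these $J:=r(n-l)$ numbers are distinct. Call them $\beta_1<\cdots<\beta_J$ and choose points $t_j$ with
\[
0=:\beta_0<t_0<\beta_1<t_1<\cdots<\beta_J<t_J.
\]
Then $\Psi_\eta(\beta_j)\le\eta^2\beta_j^2$, while $\Psi_\eta(t_j)\ge\Psi_0(t_j)>0$. If $\eta$ is small, there is an interval of values of $\lambda$ such that $\Psi_\eta(\beta_j)<\lambda^2<\Psi_\eta(t_j)$ for all $j$ and all $l$. We pick $\lambda$ in it so that $\lambda^2$ is not a critical value of any of the $n$ rational functions $\Psi_\eta$. Equation \eqref{eq:Psi} then has at least $2J+1$ simple positive roots. In total, $\Phi_0$ has at least
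\[
\sum_{l=1}^n\bigl(2r(n-l)+1\bigr)=n+rn(n-1)
\]
simple zeros.
\end{proof}

\begin{remark}
The ratio between the bounds of Theorems \ref{thm:upper} and \ref{thm:lower} is less than $8$ for all $m\ge4$ and $n\geq1$. We have not determined the exact maximum for regular polynomials. Nor do we know whether, for two--sided polynomials, $B(n,d)$ also bounds the number of components when those of multiplicity zero are included.
\end{remark}

\section{Applications}
\label{sec:app}

We first specialize Theorem \ref{thm:main} and Remark \ref{rem:degenerate} to $d=4$ and $d=8$.

\begin{corollary}
The largest number of simple zeros of a two--sided polynomial of degree $n\geq1$ is $n+6(n-1)^2$ over $\HH$ and $28n^2-69n+42$ over $\OO$.\qed
\end{corollary}

\begin{example}
Over $\HH$, let $f(w)=w^2+5(v_1+v_2+v_3)+2v_1e_1-2v_3e_3-4$. The equation $f(w)=0$ amounts to
\[
(\alpha+1)v_1=\alpha v_2=(\alpha-1)v_3=0,\qquad\alpha^2-s+5(v_1+v_2+v_3)=4.
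\]
Its $B(2,4)=8$ solutions are $\pm2$, $e_2$, $4e_2$, $-1+te_1$ and $1+te_3$, with $t=\frac12(5\pm\sqrt{13})$.
\end{example}

The equality $\tau(f)=n$ means that no multiplicity is negative. For monic regular polynomials we can say exactly when it is guaranteed.

\begin{corollary}\label{cor:range}
Let $m\ge2$. The equality $\tau(f)=n$ holds for all monic regular polynomials of degree $n$ over $A_m$ if and only if $m\le3$ or $n\le2$. In all other cases, there is such a polynomial with at least $n+2^{m-4}(n-1)(n-2)$ simple zeros.
\end{corollary}
\begin{proof}
The case $m\le3$ is Proposition \ref{pro:GP}, and the case $n=1$ is trivial.

Let $f=w^2+wa+c$. By Lemma \ref{lem:degree}, it suffices to show that $f$ has at most two zeros for almost every $c$. After a real translation of $w$, we may assume that $a$ is imaginary. If $a=0$, the claim holds for every non--real $c$. Otherwise, write $c=c_0+c_1a+c'$ and $v=\lambda a+v'$, with $c',v'$ orthogonal to $1$ and $a$, and assume that $c_1\ne0$. The skew map $R_a$ preserves the orthogonal complement of $\R+\R a$. So $f(\alpha+v)=0$ splits into
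\[
\alpha^2+c_0=s+\lambda|a|^2,\qquad\alpha(2\lambda+1)=-c_1,\qquad(2\alpha+R_a)v'=-c'.
\]
Thus $\alpha\ne0$, and $\alpha$ determines $v$. Since $s=\lambda^2|a|^2+|v'|^2$, the first equation becomes
\[
\alpha^2+c_0+\frac{|a|^2}4=\frac{c_1^2|a|^2}{4\alpha^2}+\ip{c'}{(4\alpha^2+M_a)^{-1}c'}.
\]
The left side increases with $\alpha^2$ and the right side decreases. Hence there are at most two zeros.

Finally, let $m\ge4$ and $n\ge3$. Take the polynomial of degree $n-1$ given by Theorem \ref{thm:lower}, add $\delta w^n$ with $\delta>0$ small, and divide by $\delta$. After a small change of the constant term, all the zeros are simple, and there are at least $n-1+2^{m-4}(n-1)(n-2)$ of them. By Lemma \ref{lem:degree}(1), their number has the parity of $n$, so there is at least one more.
\end{proof}

The product $\ast$ of regular polynomials is obtained by treating $w$ as a central variable. Chapman and Vishkautsan \cite{CV} showed that for $m\ge4$ zeros no longer correspond to linear factors. Nevertheless, the degree argument can be applied to the remainder of the division, and it extends the factorization lemma of \cite{GP}.

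\begin{corollary}[Factorization]
Let $f=\sum_{k=0}^nw^ka_k$ be a nondegenerate regular polynomial over $A_m$. There are $x_1,\ldots,x_n\in A_m$ such that
\[
f=(w-x_1)\ast\bigl((w-x_2)\ast\bigl(\cdots\ast((w-x_n)\ast a_n)\cdots\bigr)\bigr).
\]
\end{corollary}
\begin{proof}
Given $x\in A$, put $b_{n-1}:=a_n$ and $b_{k-1}:=a_k+xb_k$ for $1\le k\le n-1$. Then
\[
f=(w-x)\ast\sum_{k=0}^{n-1}w^kb_k+\varrho(x),\qquad\varrho(x):=\sum_{k=0}^n\Lambda_x^k(a_k).
\]
By induction on $n$, it is enough to find a zero of $\varrho$. Its part of highest degree is $\Lambda_x^n(a_n)$. If $R_c$ is invertible and $x\ne0$, then $\Lambda_x^n(c)\ne0$, because $\Lambda_x$ is normal and $xc\ne0$. Join $a_n$ by a segment to $1$ if $\re a_n\ge0$, and to $-1$ otherwise. Along this segment $R_c$ is invertible. Hence, on a large sphere, $\varrho$ is homotopic to $\pm x^n$ through maps without zeros. The latter map has degree $n\neq0$, so $\varrho$ has a zero.
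\end{proof}

\begin{thebibliography}{00}

\bibitem{BCDI}
D.K.\ Biss, J.D.\ Christensen, D.\ Dugger, D.C.\ Isaksen, \emph{Large annihilators in Cayley--Dickson algebras II}. arXiv:math/0702075.

\bibitem{BCDI2}
D.K.\ Biss, J.D.\ Christensen, D.\ Dugger, D.C.\ Isaksen, \emph{Eigentheory of Cayley--Dickson algebras}. Forum Math.\ 21 (2009), 833--851.

\bibitem{CGVZ}
A.\ Chapman, A.\ Guterman, S.\ Vishkautsan, S.\ Zhilina, \emph{Roots and critical points of polynomials over Cayley--Dickson algebras}. arXiv:2205.05605.

\bibitem{CLV}
A.\ Chapman, I.\ Levin, S.\ Vishkautsan, \emph{General polynomials and eigenvalues over Cayley--Dickson algebras}. arXiv:2607.23613.

\bibitem{CV}
A.\ Chapman, S.\ Vishkautsan, \emph{Roots and right factors of polynomials and left eigenvalues of matrices over Cayley--Dickson algebras}. Commun.\ Math.\ 33 (2025), no.\ 3, Paper no.\ 1.

\bibitem{EiNi}
S.\ Eilenberg, I.\ Niven, \emph{The ``fundamental theorem of algebra'' for quaternions}. Bull.\ Amer.\ Math.\ Soc.\ 50 (1944), 246--248.

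\bibitem{FZ}
L.\ Feng, K.\ Zhao, \emph{Classifying zeros of two-sided quaternionic polynomials and computing zeros of two-sided polynomials with complex coefficients}. Pacific J.\ Math.\ 262 (2013), 317--337.

\bibitem{GeSt}
G.\ Gentili, D.C.\ Struppa, \emph{On the multiplicity of zeroes of polynomials with quaternionic coefficients}. Milan J.\ Math.\ 76 (2008), 15--25.

\bibitem{GP}
R.\ Ghiloni, A.\ Perotti, \emph{Zeros of regular functions of quaternionic and octonionic variable: a division lemma and the camshaft effect}. arXiv:0904.2667.

\bibitem{GP2}
R.\ Ghiloni, A.\ Perotti, \emph{Slice regular functions on real alternative algebras}. Adv.\ Math.\ 226 (2011), 1662--1691.

\bibitem{GPS}
R.\ Ghiloni, A.\ Perotti, C.\ Stoppato, \emph{Division algebras of slice functions}. arXiv:1711.06604.

\bibitem{JO}
D.\ Janovsk\'a, G.\ Opfer, \emph{The classification and the computation of the zeros of quaternionic, two-sided polynomials}. Numer.\ Math.\ 115 (2010), 81--100.

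\bibitem{Jou}
Y.\ Jou, \emph{The ``fundamental theorem of algebra'' for Cayley numbers}. Acad.\ Sinica Science Record 3 (1950), 29--33.

\bibitem{Ko}
S.\ Koebisu, \emph{Determinant factorization of left multiplication in the 32-dimensional Cayley--Dickson algebra}. arXiv:2608.08232.

\bibitem{La}
R.\ Laniewski, \emph{Radial reduction, spherical splitting and root counts for two-sided quaternionic polynomials}. arXiv:2610.33082.

\bibitem{Mo}
G.\ Moreno, \emph{The zero divisors of the Cayley--Dickson algebras over the real numbers}. Bol.\ Soc.\ Mat.\ Mexicana (3) 4 (1998), 13--28.

\bibitem{Mo2}
G.\ Moreno, \emph{The exponential map on the Cayley--Dickson algebras}. arXiv:math/0405424.

\bibitem{Ni}
I.\ Niven, \emph{Equations in quaternions}. Amer.\ Math.\ Monthly 48 (1941), 654--661.

\bibitem{PoSh}
A.\ Pogorui, M.V.\ Shapiro, \emph{On the structure of the set of zeros of quaternionic polynomials}. Complex Variables 49 (2004), 379--389.

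\bibitem{Sa}
T.\ Sakkalis, \emph{Polynomials and degrees of maps in real normed algebras}. arXiv:1803.04930.

\bibitem{Sch}
R.D.\ Schafer, \emph{On the algebras formed by the Cayley--Dickson process}. Amer.\ J.\ Math.\ 76 (1954), 435--446.

\bibitem{Wil}
D.M.\ Wilczy\'nski, \emph{On the fundamental theorem of algebra for polynomial equations over real composition algebras}. J.\ Pure Appl.\ Algebra 218 (2014), 1195--1205.

\bibitem{Wi}
A.S.\ Wilmshurst, \emph{The valence of harmonic polynomials}. Proc.\ Amer.\ Math.\ Soc.\ 126 (1998), 2077--2081.

\bibitem{XFY}
W.\ Xu, L.\ Feng, B.\ Yao, \emph{Zeros of two-sided quadratic quaternion polynomials}. Adv.\ Appl.\ Clifford Algebr.\ 24 (2014), 883--902.

\end{thebibliography}
\end{document}
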